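\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{openA}{Open Question A}
\newtheorem*{openB}{Open Question B}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\dR}{\mathbb{R}}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\dd}{\,\mathsf{d}}
\newcommand{\ii}{\mathsf{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Hardy constant of multiply connected planar domains]
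{On the Hardy constant of multiply connected planar domains with and without Aharonov--Bohm fluxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subsetneq\dR^2$ be open, let $\delta$ be the distance to its complement, and let $L$ be the supremum of $\log(R/r)$ over all annuli $\{r<|z-a|<R\}\subset\Omega$ with $a\in\p\Omega$. Avkhadiev's estimates place the best constant $c_p$ in the Hardy inequality
\[
 \|\delta^{-2/p}u\|_{L^p(\Omega)}\le c_p\,\|\delta^{1-2/p}\nabla u\|_{L^p(\Omega)}
\]
between a multiple of $L$ and a multiple of $(1+L)^2$. We close this gap for all $p\in[1,\infty)$ by proving that $c_p\le(L+1000)/\theta_p$, with an explicit number $\theta_p$ which cannot be increased; for instance, $\theta_2=\arcsin\frac13$. For $p=2$ and an arbitrary curl-free magnetic potential we determine the Hardy constant, up to absolute constants, from the lengths and the fluxes of the same annuli. For any number of Aharonov--Bohm solenoids in the plane we obtain the bound $1/\eta+C$, where $\eta$ is the least distance from the total flux of a subfamily to the integers and $C$ is absolute. The term $1/\eta$ is optimal.
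\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the smallest constant $c_p(\Omega)\in(0,+\infty]$ in the Hardy inequality
\begin{equation}\label{intro:hardy}
 \bigg(\int_\Omega\frac{|u|^p}{\delta^2}\dd z\bigg)^{1/p}
 \le c_p(\Omega)\bigg(\int_\Omega\delta^{p-2}|\nabla u|^p\dd z\bigg)^{1/p},
 \qquad u\in\cD(\Omega).
\end{equation}
Here $\Omega\subsetneq\dR^2$ is a non-empty open set, $\delta(z):=\dist(z,\dR^2\setminus\Omega)$, and $p\in[1,\infty)$. For $p=2$ this is the usual inequality $-\Delta\ge c_2(\Omega)^{-2}\delta^{-2}$ for the Dirichlet Laplacian. We impose no condition on the connectivity of $\Omega$ or on the regularity of its boundary.

The geometry enters through \emph{separating annuli}, by which we mean sets
\[
 \cA=\{z\in\dR^2\colon r<|z-a|<R\}\subset\Omega,\qquad a\in\p\Omega,\quad 0\le r<R\le+\infty.
\]
We call $L(\cA):=\log(R/r)$ the \emph{length} of $\cA$. Let $L(\Omega)$ be the supremum of these lengths, with $L(\Omega):=0$ if there is no separating annulus. Finiteness of $L(\Omega)$ is known as uniform perfectness of the boundary. Avkhadiev~\cite{Av06} proved, in terms of the modulus $M_0=L(\Omega)/2\pi$, that
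\begin{equation}\label{intro:avk}
 \frac{\min\{2,p\}}{2\pi}\,L(\Omega)\le c_p(\Omega)\le\frac p2\big(L(\Omega)+8.76\big)^2.
\end{equation}
The two sides differ by a full power of $L(\Omega)$. As far as we know, the optimal upper bound has remained unknown since then.

Our first result shows that the growth is linear and identifies the sharp coefficient. For $p>1$ and $p':=p/(p-1)$ put
\begin{equation}\label{intro:theta}
\begin{gathered}
 h(w):=1+(p-1)w^{p'},\qquad
 w_0:=\big[(p-1)(2^{p'}-2)\big]^{-1/p'},\\
 \theta_p:=\int_{w_0}^{2w_0}\frac{\dd w}{h(w)}.
\end{gathered}
\end{equation}
One finds $\theta_2=\arcsin\frac13\approx0.3398$, and we set $\theta_1:=\lim_{p\to1}\theta_p=\frac12$. The following statement combines Theorem~\ref{thm:upper} and Proposition~\ref{prop:cantor}.

\begin{thmA}
For every $p\in[1,\infty)$ and every non-empty open set $\Omega\subsetneq\dR^2$,
\[
 c_p(\Omega)\le\frac{L(\Omega)+1000}{\theta_p}.
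\]
For every $L\ge10$ there is a domain $\Omega$ with $L(\Omega)\le L$ such that
\[
 c_p(\Omega)\ge\frac{L-\log L-4}{\theta_p}\qquad\text{for all}~p\in[1,\infty).
\]
\end{thmA}

Thus the supremum of $c_p(\Omega)$ over all $\Omega$ with $L(\Omega)\le L$ is asymptotic to $L/\theta_p$ as $L\to\infty$. We have not tried to optimise the additive constant. For $p=2$ the bound is better than~\eqref{intro:avk} as soon as $L(\Omega)\ge47$.

A long annulus need not spoil the Hardy inequality if it surrounds a magnetic flux. Let $A\in C^\infty(\Omega;\dR^2)$ be curl-free, write $\nabla_A:=\nabla-\ii A$, and let $c(\Omega,A)$ be the smallest constant in
\begin{equation}\label{intro:magnetic}
 \|u/\delta\|_{L^2(\Omega)}\le c(\Omega,A)\,\|\nabla_Au\|_{L^2(\Omega)},\qquad u\in\cD(\Omega).
\end{equation}
The \emph{flux} $\Phi(\cA)$ of a separating annulus is $\frac1{2\pi}\oint A\cdot\mathsf{d}z$, taken over any concentric circle in $\cA$. With $\langle\Phi\rangle:=\dist(\Phi,\dZ)$ we define
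\[
 \Lambda(\Omega,A):=\sup_{\cA}\bigg(\langle\Phi(\cA)\rangle^2+\frac{\pi^2}{L(\cA)^2}\bigg)^{-1/2}.
\]
The supremum runs over all separating annuli and is zero if there are none. Our second result is proved in Theorem~\ref{thm:magnetic} and Corollary~\ref{cor:solenoids}.

\begin{thmB}
There is an absolute constant $C$ such that, for all $\Omega$ and $A$ as above,
\[
 \Lambda(\Omega,A)\le c(\Omega,A)\le C\big(1+\Lambda(\Omega,A)\big).
\]
If $\Omega=\dR^2\setminus\{a_1,\dots,a_N\}$ and $A$ is the Aharonov--Bohm potential with flux $\alpha_j$ at $a_j$, then
\[
 \frac1\eta\le\sup_{a_1,\dots,a_N}c(\Omega,A)\le\frac1\eta+C,
 \qquad
 \eta:=\min_{\varnothing\ne J\subset\{1,\dots,N\}}\Big\langle\sum_{j\in J}\alpha_j\Big\rangle.
\]
\end{thmB}

In particular, the magnetic Hardy inequality holds if and only if $\Lambda(\Omega,A)$ is finite. The pigeonhole principle gives $\eta\le1/(N+1)$, so the relative error in the second statement is $O(1/N)$.

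One step in our proof of Theorem~B follows the scheme used by Jex and Lotoreichik~\cite{JL16} for $\delta'$-interactions on non-closed curves. They introduce polar coordinates around a distinguished point of the singular set, discard one component of the gradient, and reduce the estimate to a one-dimensional problem on a loop with a single point interaction. Problems on a loop appear here in both polar variables. In the angular variable the loop is a circle in a separating annulus and the point interaction is a phase jump; this is also the argument of Laptev and Weidl~\cite{LW99}. In the radial variable the loop is an interval of logarithmic scales. Its point interaction records that, at the inner end of an annulus, the complement of $\Omega$ splits into at least two parts. This second loop produces the number $\theta_p$.

A general set $\Omega$ has no distinguished centre. We therefore transplant the radial model to every pair of points of the complement and take the infimum of the resulting superharmonic functions. This barrier is the main new ingredient of the paper.

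That $c_2(\Omega)<\infty$ is equivalent to $L(\Omega)<\infty$ follows from the work of Ancona~\cite{An86} and Pommerenke~\cite{P79}; see also~\cite{F89}. The use of barriers for Hardy inequalities goes back at least to~\cite{An86}. For $p=2$ the linear order in Theorem~A can presumably also be extracted by following the constants through the capacitary arguments of~\cite{An86,P79,W90}. We have not seen this in print, and such estimates would not identify the coefficient. The number $\theta_2^2$ is the bottom of the spectrum of the $3$-regular metric tree with unit edges~\cite{SS02}. A survey of other results on Hardy constants is given in~\cite{Ba23}.

For one solenoid, $c(\Omega,A)=1/\langle\alpha_1\rangle$ by~\cite{LW99}. Inequalities for several solenoids were obtained by Balinsky~\cite{B03}, with weights defined through analytic functions, and by Melgaard, Ouhabaz and Rozenblum~\cite{MOR04}, with constants that depend on the configuration. We are not aware of an earlier two-sided estimate with the weight $\delta^{-2}$ that is uniform in the number and the positions of the solenoids.

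The paper is organised as follows. Section~\ref{sec:prelim} collects facts on annuli and on semiconcave functions, and solves the two model problems. The barrier is constructed in Section~\ref{sec:barrier}. Section~\ref{sec:main} contains the proofs of Theorems~A and~B and an example. We close with remarks and two open questions in Section~\ref{sec:open}. An elementary lemma on the profile of the barrier is proved in Appendix~\ref{app:A}.

\subsection*{Notations}
Throughout, $K:=\dR^2\setminus\Omega$. A \emph{nearest point} of $z\in\Omega$ is a point $a\in K$ with $|z-a|=\delta(z)$; it belongs to $\p\Omega$. We write $D_r(a)$ for the open disc with centre $a$ and radius $r$, and $\cD(\Omega)$ for the space of smooth complex-valued functions with compact support in $\Omega$. By mollification, \eqref{intro:hardy} extends to Lipschitz functions with compact support in $\Omega$.

\section{Preliminaries}\label{sec:prelim}

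In Subsection~\ref{ssec:necks} we arrange the long separating annuli into a disjoint family. Subsection~\ref{ssec:semi} recalls what we need about semiconcave functions, and Subsection~\ref{ssec:loops} treats the two model problems.

\subsection{Depth and necks}\label{ssec:necks}

The next quantity is essentially the one introduced by Beardon and Pommerenke~\cite{BP78}.

\begin{dfn}
The \emph{depth} of $z\in\Omega$ is
\[
 \frb(z):=\inf\bigg\{\bigg|\log\frac{\delta(z)}{|a-b|}\bigg|\colon
 a~\text{is a nearest point of}~z,\ b\in K\setminus\{a\}\bigg\}.
\]
We set $\frb\equiv+\infty$ if $K$ is a single point.
\end{dfn}

By compactness, $\frb$ is lower semicontinuous, and the infimum is attained whenever it is finite.

For a non-empty compact set $S\subset K$ put $d_S:=\diam S$ and $R_S:=\dist(S,K\setminus S)$, with $R_K:=+\infty$. We call $S$ a \emph{cluster} if $R_S>16d_S$. For every cluster we fix a point $a_S\in\p S$, which lies in $\p\Omega$ because $R_S>0$. The \emph{neck} of $S$ is
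\[
 \cN_S:=\{z\in\dR^2\colon 4d_S<|z-a_S|<R_S/4\}.
\]

\begin{lem}\label{lem:necks}
The necks are pairwise disjoint separating annuli. Every $z\in\Omega$ with $\frb(z)>3$ lies in a neck $\cN_S$ for which
\[
 L(\cN_S)\ge2\frb(z)-4
 \qquad\text{and}\qquad
 \frac1{\delta(z)^2}\le\frac1{|z-a_S|^2}+\frac{2e^{-\frb(z)}}{\delta(z)^2}.
\]
\end{lem}

\begin{proof}
Let $z\in\cN_S$ and $r:=|z-a_S|$. The points of $S$ have distances between $3r/4$ and $5r/4$ from $z$, and the other points of $K$ have distances greater than $3r$. Hence $z\in\Omega$ and $S=K\cap D_{2\delta(z)}(z)$. So $S$ is determined by $z$, which proves the first claim.

Now let $\eps:=e^{-\frb(z)}<1/20$, let $\delta=\delta(z)$, and let $a$ be a nearest point of $z$. No $b\in K$ satisfies $\eps\delta<|b-a|<\delta/\eps$. For $S:=\{b\in K\colon|b-a|\le\eps\delta\}$ we therefore have
\[
 d_S\le2\eps\delta,\qquad R_S\ge(\eps^{-1}-\eps)\delta,\qquad
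 \delta\le|z-a_S|\le(1+\eps)\delta.
\]
It follows that $S$ is a cluster, that $z\in\cN_S$, and that
\[
 L(\cN_S)\ge\log\frac{1-\eps^2}{32\eps^2}\ge2\frb(z)-4.
\]
The last claim follows from $1-(1+\eps)^{-2}\le2\eps$.
\end{proof}

\subsection{Semiconcave functions}\label{ssec:semi}

A function $\Psi\colon\Omega\to\dR$ is \emph{locally semiconcave} if $\Psi(z)-k|z|^2$ is concave near each point for some $k$. Such a function is locally Lipschitz and has a second order Taylor expansion almost everywhere. Its distributional Hessian is a measure, whose absolutely continuous part is the pointwise Hessian and whose singular part is non-positive; see~\cite[Sec.~6.3 and~6.4]{EG92}. We always write $\Delta\Psi$ for the pointwise Laplacian. Consequently,
\begin{equation}\label{eq:parts}
 \int_\Omega(-\Delta\Psi)\,\varphi\dd z\le\int_\Omega|\nabla\Psi|\,|\nabla\varphi|\dd z
\end{equation}
for every Lipschitz function $\varphi\ge0$ with compact support in $\Omega$.

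\subsection{Two point interactions on a loop}\label{ssec:loops}

In both model problems the values at the two ends of an interval differ by a prescribed factor. In the first problem this factor is a phase.

\begin{prop}\label{prop:angular}
If $\psi\in H^1(0,2\pi)$ and $\psi(2\pi)=e^{-2\pi\ii\Phi}\psi(0)$, then $\|\psi'\|_{L^2}\ge\langle\Phi\rangle\|\psi\|_{L^2}$. Consequently, for a separating annulus $\cA$ with centre $a$ and $u\in\cD(\Omega)$,
\begin{equation}\label{eq:angular}
 \int_\cA|\nabla_Au|^2\dd z\ge\langle\Phi(\cA)\rangle^2\int_\cA\frac{|u|^2}{|z-a|^2}\dd z.
\end{equation}
\end{prop}

\begin{proof}
For the first claim, expand $\psi$ in the functions $e^{\ii(n-\Phi)t}$, $n\in\dZ$. For the second, cut $\cA$ along a radius. On the circle $|z-a|=r$ put $\psi:=u\exp(-\ii\int A\cdot\mathsf{d}z)$, where the integral is taken along the circle starting from the cut. As a function of the angle, $\psi$ satisfies the jump condition with $\Phi=\Phi(\cA)$, and $|\psi'|\le r|\nabla_Au|$. It remains to integrate the one-dimensional inequality against $\mathsf{d}r/r$.
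\end{proof}

In the second problem the factor is $2^{-1/p}$. The number $w_0$ in~\eqref{intro:theta} is chosen so that
\begin{equation}\label{eq:double}
 h(2w_0)=2h(w_0).
\end{equation}
Fix $p\in(1,\infty)$ and $\ell>0$, and put $\gamma:=\ell/\theta_p$. Let $w\colon[0,\ell]\to\dR$ solve
\begin{equation}\label{eq:riccati}
 \gamma w'=h(w),\qquad w(0)=w_0.
\end{equation}
The definition of $\theta_p$ gives $w(\ell)=2w_0$. The function $w$ is increasing and convex. With $m:=h(w_0)/\gamma$, we obtain from~\eqref{eq:double} that
\begin{equation}\label{eq:m}
 m\le w'\le2m,\qquad\text{and hence}\qquad m\ell\le w_0\le2m\ell.
\end{equation}

\begin{prop}\label{prop:radial}
If $\psi\in W^{1,p}(0,\ell)$ and $\psi(\ell)=2^{-1/p}\psi(0)$, then $\|\psi\|_{L^p}\le\gamma\|\psi'\|_{L^p}$. The function $\psi_0:=(h(w_0)/h(w))^{1/p}$ satisfies $\psi_0(0)=1$ and $\psi_0(\ell)=2^{-1/p}$, and it gives equality.
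\end{prop}

\begin{proof}
The function $w|\psi|^p$ takes the same value at $0$ and at $\ell$. Integrating its derivative and using Young's inequality, we get
\[
 \int_0^\ell h(w)|\psi|^p
 \le p\int_0^\ell\gamma|\psi'|\,w|\psi|^{p-1}
 \le\gamma^p\int_0^\ell|\psi'|^p+(p-1)\int_0^\ell w^{p'}|\psi|^p.
\]
This is the asserted inequality. Since $h'(w)=pw^{p'-1}$, we have $\gamma\psi_0'=-w^{p'-1}\psi_0$. Hence both steps are equalities for $\psi=\psi_0$.
\end{proof}

\section{A barrier built from pairs of points}\label{sec:barrier}

In this section we fix $p\in(1,\infty)$ and $\ell\ge1000$, and we assume that $K$ has at least two points. We keep the notation $h,w_0,\gamma,w,m$ of Subsection~\ref{ssec:loops}. Our goal is a function $\Psi$ that satisfies a two-dimensional version of~\eqref{eq:riccati}.

\subsection{Definition of the barrier}

Put $\tau(\sigma):=\sigma+144(1-e^{-\sigma})$ for $\sigma\ge0$. Given $t\in[0,\ell]$, define $s$ and $\ell_\pm$ by
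\[
 s:=w(t),\qquad\tau(\ell_-)=t,\qquad\tau(\ell_+)=\ell-t,
\]
and define the profile
\[
 g(x):=\begin{cases}
 s,&x\le-\ell_-,\\
 w(\tau(-x)),&-\ell_-\le x\le0,\\
 \tfrac12w(\ell-\tau(x)),&0\le x\le\ell_+,\\
 \tfrac12s,&x\ge\ell_+.
 \end{cases}
\]
The function $g$ is Lipschitz and non-increasing, with $g(0)=w_0$ and $s/2\le g\le s$. By~\eqref{eq:riccati},
\begin{equation}\label{eq:gprime}
 -\gamma g'(x)=\big(1+144e^{-|x|}\big)\cdot
 \begin{cases}
 h(g(x)),&-\ell_-<x\le0,\\
 \tfrac12h(2g(x)),&0\le x<\ell_+.
 \end{cases}
\end{equation}
The two expressions agree at $x=0$ by~\eqref{eq:double}, so $g\in C^1(-\ell_-,\ell_+)$. We further set
\[
 G(x):=\int_0^xg,\qquad P(x):=G(x)-sx,\qquad Q(x):=2G(x)-sx.
\]
Then $P$ is non-increasing and is constant on $(-\infty,-\ell_-]$, while $Q$ is non-decreasing and is constant on $[\ell_+,\infty)$. Since $w'\ge m$ and $\tau'\ge1$, we have $s-g(x)\ge m(x+\ell_-)$ on $[-\ell_-,0]$ and $2g(x)-s\ge m(\ell_+-x)$ on $[0,\ell_+]$. Therefore
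\begin{equation}\label{eq:quadratic}
\begin{aligned}
 P(-\ell_-)-P(x)&\ge\tfrac m2(\ell_--|x|)^2,&&-\ell_-\le x\le0,\\
 Q(\ell_+)-Q(x)&\ge\tfrac m2(\ell_+-|x|)^2,&&0\le x\le\ell_+.
\end{aligned}
\end{equation}
The following lemma, proved in Appendix~\ref{app:A}, fixes the parameter $t$.

\begin{lem}\label{lem:profile}
The number $t\in[0,\ell]$ can be chosen so that:
\begin{enumerate}
\item[(i)] $P(-\ell_-)+G(\log2)=Q(\ell_+)=:E$;
\item[(ii)] $\ell_-+\ell_+\ge\ell-288$ and $\ell_\pm\ge\ell/4$;
\item[(iii)] $g(x)\le\frac74w_0$ and $g(x)+w_0e^x\le2w_0$ for all $x\le0$.
\end{enumerate}
\end{lem}

For $z\in\Omega$ and distinct points $a,b\in K$ we use the abbreviations
\[
 \rho_a:=|z-a|,\quad\rho_b:=|z-b|,\quad d:=|a-b|,\quad
 x:=\log\frac{2\rho_a}d,\quad y:=\log\frac{2\rho_b}d.
\]

\begin{dfn}
The \emph{barrier} is the function
\[
 \Psi(z):=\inf_{a,b\in K,\ a\ne b}\Psi_{ab}(z),\qquad\text{where}\quad
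 \Psi_{ab}(z):=s\log\frac d2+G(x)+G(y).
\]
\end{dfn}

Close to $a$, the logarithmic radial derivative of $\Psi_{ab}$ is approximately $g(x)$. Far from the pair it is approximately $2g(x)$. The factor $2$ reproduces the jump from $w(\ell)$ to $w(0)$ in the radial model.

At a given point $z$ we always label the pair so that $\rho_a\le\rho_b$. The triangle inequality then gives
\begin{equation}\label{eq:triangle}
 y\ge\max\{x,0\},\qquad|e^y-2|\le e^x.
\end{equation}
Moreover,
\begin{equation}\label{eq:repr}
 \Psi_{ab}(z)=s\log\rho_a+P(x)+G(y)\ge s\log\rho_a.
\end{equation}
Indeed, $P(x)$ and $G(y)$ are non-negative if $x\le0$, and $P(x)+G(y)\ge Q(x)\ge0$ if $x\ge0$.

\begin{lem}\label{lem:basic}
The function $\Psi$ is finite and locally semiconcave. Almost everywhere in $\Omega$ one has $\Delta\Psi\le0$ and $\delta|\nabla\Psi|\le4w_0$.
\end{lem}

\begin{proof}
By~\eqref{eq:repr}, $\Psi\ge s\log\delta$. Since $G$ is concave and $x,y$ are harmonic in $z$, each $\Psi_{ab}$ is superharmonic in $\Omega$. It satisfies $|\nabla\Psi_{ab}|\le2s/\delta\le4w_0/\delta$, and its second derivatives are bounded by a multiple of $\delta^{-2}$, uniformly in $a$ and $b$. Local semiconcavity, superharmonicity and the gradient bound pass to the infimum.
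\end{proof}

\subsection{Minimising pairs}

Let $\Omega_\ell$ be the set of all $z\in\Omega$ which have a nearest point $a_0$ such that
\begin{equation}\label{eq:window}
 1-\ell_-\le\log\frac{2\delta(z)}{|a_0-b_0|}\le\ell_+-1
 \qquad\text{for some}~b_0\in K\setminus\{a_0\}.
\end{equation}
We first show that on $\Omega_\ell$ only the strictly decreasing part of the profile is used.

\begin{lem}\label{lem:range}
For $z\in\Omega_\ell$ the infimum defining $\Psi(z)$ is attained. Every minimising pair satisfies $-\ell_-<x\le y<\ell_+$.
\end{lem}

\begin{proof}
Put $E_0:=s\log\delta(z)+E$. We repeatedly use~\eqref{eq:triangle}, \eqref{eq:repr}, Lemma~\ref{lem:profile}, and the bounds $0<G'\le w_0$ and $0\le Q'\le w_0$ on $[0,\infty)$.

\emph{Step 1.} Consider a pair that violates the asserted inequalities. If $x\le-\ell_-$, then $y\ge\log2-e^{-\ell_-}$, and so $P(x)+G(y)\ge E-w_0e^{-\ell_-}$. If $y\ge\ell_+$, then $x\ge\ell_+-4e^{-\ell_+}$, and so
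\[
 P(x)+G(y)\ge Q(x)\ge E-4w_0e^{-\ell_+}.
\]
In both cases
\begin{equation}\label{eq:out}
 \Psi_{ab}(z)\ge E_0-4w_0e^{-\ell/4}.
\end{equation}

\emph{Step 2.} Consider the pair $(a_0,b_0)$ from~\eqref{eq:window}, for which $\rho_{a_0}=\delta(z)$. If $x\le0$, put $\sigma:=\ell_--|x|$ and note that $G(y)\le G(\log2)+\frac12w_0e^x$. If $x>0$, put $\sigma:=\ell_+-|x|$ and note that $G(y)\le G(x)+2w_0e^{-x}$. In both cases $\sigma\ge1$, and~\eqref{eq:quadratic} and~\eqref{eq:m} yield
\[
 \Psi_{a_0b_0}(z)\le E_0-w_0\bigg(\frac{\sigma^2}{4\ell}-2e^{-|x|}\bigg).
\]
The expression in brackets exceeds $4e^{-\ell/4}$. Indeed, for $\sigma\ge\ell/8$ it is at least $\ell/256-2>1$. For $\sigma<\ell/8$ we have $|x|>\ell/8$, and $\frac1{4\ell}>6e^{-\ell/8}$ because $\ell\ge1000$.

\emph{Step 3.} By Step~2, $\Psi(z)$ is strictly smaller than the right-hand side of~\eqref{eq:out}. By Step~1, all pairs sufficiently close to the infimum satisfy $-\ell_-<x\le y<\ell_+$. For these pairs $\rho_a\ge\delta(z)$ is bounded from above by~\eqref{eq:repr}. Hence $d=2\rho_ae^{-x}$ stays between two positive constants. Since $K$ is closed, the infimum is attained.
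\end{proof}

A minimising pair need not contain a nearest point of $z$. The next lemma controls the resulting loss.

\begin{lem}\label{lem:near}
Let $(a,b)$ be a minimising pair at $z$, and let $\delta=\delta(z)$. Then:
\begin{enumerate}
\item[(i)] $(\rho_a/\delta)^2\le1+30e^{x}$ if $x<0$;
\item[(ii)] $(\rho_b/\delta)^2\le1+144e^{-y}$ and $(\rho_a/\delta)^2\le1+144e^{-x}$ if $x\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
Regard $\Psi_{ab}(z)$ as a function of three independent variables $\log\rho_a$, $\log\rho_b$ and $\log d$. Its derivatives with respect to the first two are at least $s/2$. Its derivative with respect to the third is $s-g(x)-g(y)\in[-s,0]$. Let $a_0$ be a nearest point of $z$. If $a_0\ne b$, then minimality gives
\[
 0\le\Psi_{a_0b}(z)-\Psi_{ab}(z)
 \le-\frac s2\log\frac{\rho_a}\delta+s\max\bigg\{0,\log\frac d{|a_0-b|}\bigg\}.
\]
The same argument applies when $b$ is replaced by $a_0$. With the convention $d/0=+\infty$, we obtain
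\begin{equation}\label{eq:exchange}
 \frac{\rho_a}\delta\le\max\bigg\{1,\frac{d^2}{|a_0-b|^2}\bigg\},\qquad
 \frac{\rho_b}\delta\le\max\bigg\{1,\frac{d^2}{|a_0-a|^2}\bigg\}.
\end{equation}

(i) One of $|a_0-a|$ and $|a_0-b|$ is at least $d/2$, so $\rho_a\le4\delta$. Furthermore, $|a_0-b|\ge d-2\rho_a=d(1-e^x)$. Hence
\[
 (\rho_a/\delta)^2\le\min\{16,(1-e^x)^{-4}\}\le1+30e^x.
\]
In the last step we used the convexity of $v\mapsto(1-v)^{-4}$ on $[0,\frac12]$.

(ii) Here $d\le2\rho_a$, and thus $\rho_b\le3\rho_a$. Either $|a_0-a|\ge3d/8$ or $|a_0-b|\ge5d/8$. In both cases~\eqref{eq:exchange} gives $\rho_b\le8\delta$. We also have $\rho_b\le\delta+d$. This is clear if $\rho_a=\delta$, and otherwise~\eqref{eq:exchange} forces $|a_0-b|<d$. Consequently,
\[
 \delta/\rho_b\ge\max\{\tfrac18,1-2e^{-y}\}.
\]
The first claim follows from the convexity of $v\mapsto(1-2v)^{-2}$ on $[0,\frac7{16}]$. It implies the second, since $\rho_a\le\rho_b$ and $x\le y$.
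\end{proof}

\subsection{The differential inequality}

We can now prove the central estimate of the paper.

\begin{prop}\label{prop:barrier}
Almost everywhere in $\Omega_\ell$,
\[
 -\gamma\,\delta^2\Delta\Psi\ge h\big(\delta|\nabla\Psi|\big).
\]
\end{prop}

\begin{proof}
Let $z\in\Omega_\ell$ be a point at which $\Psi$ has a second order Taylor expansion, and let $(a,b)$ be a minimising pair at $z$. By Lemma~\ref{lem:range}, $\Psi_{ab}$ is of class $C^2$ near $z$. The difference $\Psi_{ab}-\Psi$ has a minimum at $z$. Hence, at this point,
\[
 |\nabla\Psi|=|\nabla\Psi_{ab}|\le\frac{g(x)}{\rho_a}+\frac{g(y)}{\rho_b},\qquad
 \Delta\Psi\le\Delta\Psi_{ab}=\frac{g'(x)}{\rho_a^2}+\frac{g'(y)}{\rho_b^2}.
\]

Suppose that $x\ge0$. Then~\eqref{eq:gprime}, Lemma~\ref{lem:near}\,(ii), and the convexity and monotonicity of $h$ give
\[
 -\gamma\delta^2\Delta\Psi\ge\tfrac12h(2g(x))+\tfrac12h(2g(y))
 \ge h\big(g(x)+g(y)\big)\ge h\big(\delta|\nabla\Psi|\big).
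\]

Suppose that $x<0$. Since $y\ge0$, we have
\[
 \delta|\nabla\Psi|\le g(x)+w_0e^x=(1-\mu)g(x)+2\mu w_0,\qquad
 \mu:=\frac{w_0e^x}{2w_0-g(x)}.
\]
Lemma~\ref{lem:profile}\,(iii) shows that $0<\mu\le\min\{1,4e^x\}$. By~\eqref{eq:double} we have $h(2w_0)\le2h(g(x))$, so convexity yields
\[
 h\big(\delta|\nabla\Psi|\big)\le(1+\mu)\,h(g(x)).
\]
On the other hand, $g'(y)\le0$. Hence~\eqref{eq:gprime} and Lemma~\ref{lem:near}\,(i) imply
\[
 -\gamma\delta^2\Delta\Psi\ge\frac{1+144e^x}{1+30e^x}\,h(g(x)).
\]
The claim follows because $(1+30e^x)(1+\mu)\le1+64e^x$.
\end{proof}

\section{Estimates for the Hardy constant}\label{sec:main}

We first treat the inequality without magnetic field and show that our bound is sharp. We then combine the barrier with the angular model problem.

\subsection{The inequality without flux}

\begin{thm}\label{thm:upper}
For all $p\in[1,\infty)$ one has $c_p(\Omega)\le(L(\Omega)+1000)/\theta_p$.
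\end{thm}

\begin{proof}
We may assume that $L(\Omega)<\infty$, so that $K$ has at least two points. Let $p>1$ and apply Section~\ref{sec:barrier} with $\ell:=L(\Omega)+1000$.

Let $z\in\Omega$ and let $a_0$ be a nearest point of $z$. The annulus with centre $a_0\in\p\Omega$ and radii $2\delta(z)e^{1-\ell_+}$ and $2\delta(z)e^{\ell_--1}$ has length at least $\ell-290>L(\Omega)$. It therefore contains a point $b_0\in K$. This shows that $\Omega_\ell=\Omega$.

Put $W:=\delta|\nabla\Psi|$ and let $u\in\cD(\Omega)$. We use Proposition~\ref{prop:barrier}, then~\eqref{eq:parts} with $\varphi=|u|^p$, and then Young's inequality as in Proposition~\ref{prop:radial}:
\[
\begin{split}
 \int_\Omega h(W)\frac{|u|^p}{\delta^2}\dd z
 &\le p\int_\Omega\big(\gamma\delta|\nabla u|\big)\big(W|u|^{p-1}\big)\frac{\dd z}{\delta^2}\\
 &\le\gamma^p\int_\Omega\delta^{p-2}|\nabla u|^p\dd z
 +(p-1)\int_\Omega W^{p'}\frac{|u|^p}{\delta^2}\dd z.
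\end{split}
\]
All integrals are finite, and subtracting the last one gives $c_p(\Omega)\le\gamma$. The case $p=1$ follows by letting $p\to1$ for fixed $u$.
\end{proof}

The coefficient $1/\theta_p$ is attained asymptotically by complements of Cantor sets.

\begin{prop}\label{prop:cantor}
Let $L\ge10$ and $q:=e^L$. Let $\Omega$ be the complement in $\dR^2$ of the closed set
\[
 K:=\Big\{\sum_{j\in\dZ}\eps_jq^j\colon\eps_j\in\{0,1\},\ \eps_j=0~\text{for all large}~j\Big\}\subset\dR.
\]
Then $L(\Omega)\le L$, and $c_p(\Omega)\ge(L-\log L-4)/\theta_p$ for all $p\in[1,\infty)$.
\end{prop}

\begin{proof}
\emph{Step 1.} Changing the digit $\eps_j$ moves a point of $K$ by exactly $q^j$. Hence $L(\Omega)\le L$.

For $n\ge0$ consider the $2^n$ points $a=\sum_{j=-n}^{-1}\eps_jq^j$ and the annuli
\[
 \cA_{n,a}:=\{z\colon Lq^{-n-1}<|z-a|<q^{-n}/4\},
\]
which have length $\ell:=L-\log(4L)$. Every point of $K$ is either within distance $2q^{-n-1}$ of $a$, or at distance at least $\frac34q^{-n}$ from $a$. Thus
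\begin{equation}\label{eq:cantor}
 (1-2/L)|z-a|\le\delta(z)\le|z-a|,\qquad z\in\cA_{n,a}.
\end{equation}
The closed inner disc of $\cA_{n,a}$ contains the disjoint open outer discs of two annuli of generation $n+1$, with centres $a$ and $a+q^{-n-1}$. After these two discs are removed, a compact subset of $\Omega$ remains. We call it a junction.

\emph{Step 2.} Let $p>1$ and $N\ge2$, and let $\psi_0$ be the function from Proposition~\ref{prop:radial} for the present value of $\ell$. On $\cA_{n,a}$ we use the variable $t:=\log\frac{q^{-n}}{4|z-a|}\in(0,\ell)$ and set
\[
 u:=\begin{cases}
 2^{-1/p}\,t/\ell,&n=0,\\
 2^{-n/p}\psi_0(t),&1\le n\le N-1,\\
 2^{-N/p}(1-t/\ell),&n=N.
 \end{cases}
\]
On the junctions between generations $n$ and $n+1\le N$ we put $u:=2^{-(n+1)/p}$, and elsewhere $u:=0$. Then $u$ is Lipschitz and has compact support in $\Omega$.

By~\eqref{eq:cantor}, each of the generations $1,\dots,N-1$ contributes at least $2\pi\|\psi_0\|_{L^p}^p$ to $\int|u|^p\delta^{-2}$, and at most $2\pi(1-2/L)^{-1}\|\psi_0'\|_{L^p}^p$ to $\int\delta^{p-2}|\nabla u|^p$. The generations $0$ and $N$ contribute to the latter integral an amount bounded independently of $N$. Letting $N\to\infty$ and using Proposition~\ref{prop:radial}, we find
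\[
 c_p(\Omega)\ge\Big(1-\frac2L\Big)^{1/p}\frac\ell{\theta_p}\ge\frac{L-\log L-4}{\theta_p}.
\]

\emph{Step 3.} Applying~\eqref{intro:hardy} with exponent $1$ to $|u|^p$ and using H\"older's inequality gives $c_p(\Omega)\le p\,c_1(\Omega)$. The claim for $p=1$ follows by letting $p\to1$.
\end{proof}

\subsection{The inequality with flux}

Even if $L(\Omega)=\infty$, the barrier controls the part of $\Omega$ where the depth is bounded.

\begin{lem}\label{lem:thick}
Let $\varphi\ge0$ be Lipschitz with compact support in $\Omega$, and let $T\ge0$. Then
\[
 \int_{\{\frb\le T\}}\frac\varphi{\delta^2}\dd z\le36(T+250)\int_\Omega\frac{|\nabla\varphi|}\delta\dd z
\]
and
\[
 \int_\Omega e^{-\frb}\frac\varphi{\delta^2}\dd z\le36\cdot251\int_\Omega\frac{|\nabla\varphi|}\delta\dd z.
\]
\end{lem}

\begin{proof}
There is nothing to prove if $K$ is a single point. Otherwise we apply Section~\ref{sec:barrier} with $p=2$ and $\ell:=4T+1000$. Then $\ell_\pm\ge T+250$, so $\{\frb\le T\}\subset\Omega_\ell$. By Proposition~\ref{prop:barrier}, $-\Delta\Psi\ge\gamma^{-1}\delta^{-2}$ almost everywhere on this set. By Lemma~\ref{lem:basic}, $-\Delta\Psi\ge0$ and $\delta|\nabla\Psi|\le2\sqrt2<3$ almost everywhere in $\Omega$. Since $\gamma<3\ell$, the first estimate follows from~\eqref{eq:parts}. Integrating it against $e^{-T}\mathsf{d}T$ over $(0,\infty)$ gives the second.
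\end{proof}

\begin{thm}\label{thm:magnetic}
Let $A\in C^\infty(\Omega;\dR^2)$ be curl-free.
\begin{enumerate}
\item[(i)] Let $T\ge0$ and $\eta>0$. If $\langle\Phi(\cA)\rangle\ge\eta$ for every separating annulus $\cA$ with $L(\cA)>T$, then
\[
 c(\Omega,A)\le\frac1\eta+72(T+755).
\]
\item[(ii)] There is an absolute constant $C$ such that
\[
 \Lambda(\Omega,A)\le c(\Omega,A)\le C\big(1+\Lambda(\Omega,A)\big).
\]
\end{enumerate}
\end{thm}

\begin{proof}
(i) Let $u\in\cD(\Omega)$, and put $X:=\|u/\delta\|_{L^2}$ and $Y:=\|\nabla_Au\|_{L^2}$. By Lemma~\ref{lem:necks}, the set $\{\frb>T+3\}$ is covered by necks of length greater than $T$. They are open and pairwise disjoint, hence at most countable in number. The same lemma gives
\[
 X^2\le\sum_{L(\cN_S)>T}\int_{\cN_S}\frac{|u|^2}{|z-a_S|^2}\dd z
 +\int_{\{\frb\le T+3\}}\frac{|u|^2}{\delta^2}\dd z
 +2\int_\Omega e^{-\frb}\frac{|u|^2}{\delta^2}\dd z.
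\]
By~\eqref{eq:angular}, the sum is at most $\eta^{-2}Y^2$. To the other two terms we apply Lemma~\ref{lem:thick} with $\varphi=|u|^2$. Since $\nabla\varphi=2\operatorname{Re}(\overline u\,\nabla_Au)$, we have $\int|\nabla\varphi|/\delta\le2XY$. Altogether,
\[
 X^2\le\eta^{-2}Y^2+72(T+755)XY,
\]
and this implies $X\le\big(\eta^{-1}+72(T+755)\big)Y$.

(ii) Let $\cA$ be a separating annulus with flux $\Phi$, and let $(r,\phi)$ be polar coordinates around its centre. On $\cA$ we can write $A=\Phi\nabla\phi+\nabla\chi$ with a single-valued smooth function $\chi$. Choose $n\in\dZ$ with $|\Phi-n|=\langle\Phi\rangle$, and consider real-valued $f$ such that $u=e^{\ii\chi+\ii n\phi}f(\log r)$ belongs to $\cD(\cA)$. Since $\delta\le r$ on $\cA$,
\[
 \frac{\|\nabla_Au\|_{L^2}^2}{\|u/\delta\|_{L^2}^2}\le\langle\Phi\rangle^2+\frac{\int|f'|^2}{\int|f|^2}.
\]
The infimum of the last quotient is $\pi^2/L(\cA)^2$. This proves the lower bound.

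For the upper bound write $\Lambda:=\Lambda(\Omega,A)$. If $0<\Lambda<\infty$, then every separating annulus of length greater than $T:=\sqrt2\,\pi\Lambda$ satisfies $\langle\Phi(\cA)\rangle\ge1/(\sqrt2\Lambda)$, and (i) applies. If $\Lambda=0$, then there are no separating annuli, and (i) applies with $T=0$ and $\eta=\frac12$.
\end{proof}

We now specialise to finitely many solenoids. Below, $(z_1,z_2)^\perp:=(-z_2,z_1)$.

\begin{cor}\label{cor:solenoids}
Let $\alpha_1,\dots,\alpha_N\in\dR$ and let $\eta$ be as in Theorem~B. For distinct points $a_1,\dots,a_N\in\dR^2$ put
\[
 \Omega:=\dR^2\setminus\{a_1,\dots,a_N\},\qquad
 A(z):=\sum_{j=1}^N\alpha_j\frac{(z-a_j)^\perp}{|z-a_j|^2}.
\]
Then, with an absolute constant $C$ and the convention $1/0=+\infty$,
\[
 \frac1\eta\le\sup_{a_1,\dots,a_N}c(\Omega,A)\le\frac1\eta+C.
\]
\end{cor}

\begin{proof}
The flux of a separating annulus is the sum of $\alpha_j$ over a non-empty set of indices. Theorem~\ref{thm:magnetic}\,(i) with $T=0$ therefore gives the upper bound.

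For the lower bound let $J$ realise the minimum in the definition of $\eta$. Place the points $a_j$ with $j\in J$ in $D_\eps(0)$, one of them at the origin, and place the others outside $D_1(0)$. Then $\{\eps<|z|<1\}$ is a separating annulus with $\langle\Phi\rangle=\eta$. It remains to apply Theorem~\ref{thm:magnetic}\,(ii) and to let $\eps\to0$.
\end{proof}

Theorem~\ref{thm:magnetic} also applies to infinite systems of solenoids.

\begin{example}
Let $\Omega=\dR^2\setminus\dZ^2$, and let $A$ have arbitrary fluxes $\alpha_k$ at the points $k\in\dZ^2$. Put $\eta:=\inf_k\langle\alpha_k\rangle$. Every circle of positive integer radius centred on the lattice meets the lattice. Hence a separating annulus of length greater than $\log2$ lies in a punctured unit disc and surrounds a single solenoid. These punctured discs are themselves separating annuli of infinite length. Theorem~\ref{thm:magnetic} yields
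\[
 \frac1\eta\le c(\Omega,A)\le\frac1\eta+C
\]
with an absolute constant $C$, whatever the sums of the fluxes may be.
\end{example}

\section{Remarks and open questions}\label{sec:open}

Our estimates are sharp in the regime where the Hardy inequality degenerates, but their additive constants are large. In particular, they give nothing new for simply connected domains. There the optimal replacement for Ancona's bound $c_2(\Omega)\le4$ is a separate problem; see~\cite[Problem~1]{Ba23}.

Corollary~\ref{cor:solenoids} differs from the one-solenoid result of~\cite{LW99} only by an additive constant. It is natural to ask whether this constant is needed.

\begin{openA}
Is there an absolute constant $\eta_0>0$ such that, in the setting of Corollary~\ref{cor:solenoids}, $c(\Omega,A)\le1/\eta$ for all positions of the solenoids whenever $0<\eta\le\eta_0$?
\end{openA}

The radial model problem does not depend on the dimension. Our barrier does, because it relies on the harmonicity of $\log|z-a|$.

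\begin{openB}
Let $n\ge3$, replace the weights $\delta^{-2}$ and $\delta^{p-2}$ in~\eqref{intro:hardy} by $\delta^{-n}$ and $\delta^{p-n}$, and define $L(\Omega)$ for $\Omega\subset\dR^n$ by means of spherical shells. Is the best constant at most $L(\Omega)/\theta_p+C$, with $C$ depending only on $n$ and $p$?
\end{openB}

\appendix

\section{Proof of Lemma~\ref{lem:profile}}\label{app:A}

\begin{proof}[Proof of Lemma~\ref{lem:profile}]
(i) For $0\le\sigma\le\ell_-$, the bound $w'\le2m$ gives
\[
 s-g(-\sigma)=w(\tau(\ell_-))-w(\tau(\sigma))\le2m\big(\ell_--\sigma+144e^{-\sigma}\big).
\]
The same estimate, with $\ell_+$ in place of $\ell_-$, holds for $2g(\sigma)-s$ when $0\le\sigma\le\ell_+$. We integrate these estimates and use~\eqref{eq:quadratic} at $x=0$, as well as~\eqref{eq:m}. For every $t\in[0,\ell]$ this yields
\begin{equation}\label{eq:PQ}
\begin{gathered}
 \tfrac m2\ell_-^2\le P(-\ell_-)\le m(\ell_-^2+288),\qquad
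 \tfrac m2\ell_+^2\le Q(\ell_+)\le m(\ell_+^2+288),\\
 0\le G(\log2)\le w_0\le2m\ell.
\end{gathered}
\end{equation}
The quantity $P(-\ell_-)+G(\log2)-Q(\ell_+)$ depends continuously on $t$. For $t=0$ we have $\ell_-=0$ and $\ell_+\ge\ell-144$, so it is at most $2m\ell-\frac m2(\ell-144)^2<0$. For $t=\ell$ we have $\ell_+=0$, so it is positive. We choose $t$ to be one of its zeros.

(ii) Since $\tau(\sigma)\le\sigma+144$ and $\tau(\ell_-)+\tau(\ell_+)=\ell$, we have
\[
 \ell_-+\ell_+\ge\ell-288\ge0.7\,\ell.
\]
By (i) and~\eqref{eq:PQ},
\[
 \tfrac12\max\{\ell_-,\ell_+\}^2\le\min\{\ell_-,\ell_+\}^2+288+2\ell.
\]
If the minimum were smaller than $\ell/4$, then the maximum would exceed $0.45\,\ell$. We would obtain $0.038\,\ell^2\le288+2\ell$, which is false for $\ell\ge1000$.

(iii) Convexity of $w$ implies $w(v)\le w_0(1+v/\ell)$ for $v\in[0,\ell]$. Since $t=\ell-\tau(\ell_+)\le3\ell/4$, we get $g\le s\le\frac74w_0$. This also proves the second inequality when $e^x\le\frac14$. If $\frac14\le e^x\le1$, then $-x\le2(1-e^x)$, and so
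\[
 \tau(-x)\le146(1-e^x)\le\ell(1-e^x).
\]
Hence $g(x)=w(\tau(-x))\le w_0(2-e^x)$.
\end{proof}

\end{document}
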